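\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\rdup}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\spn}[1]{\left\langle{#1}\right\rangle}
\newcommand{\step}[2]{\medskip\noindent Step~#1. {\em #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{const}{Construction}
\theoremstyle{plain}
\newtheorem{add}{Addendum}
\newtheorem{cor}{Corollary}
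\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the boundedness of $n$-complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shokurov's theorem on the boundedness of $n$-complements with
arbitrary real boundary multiplicities is given a short proof,
based on sequences of pairs and Bohr sets of indices.
\end{abstract}

\section{Introduction}\label{intro}

The main theorem compares two kinds of complements.
Below $X/Z\ni o$ is a proper morphism, considered over small
neighborhoods of a point $o\in Z$, which need not be closed.
Its fiber over $o$ is $X_o$, and $B$ is a boundary on $X$.

\begin{defn}
An {\em $\R$-complement\/} of $(X/Z\ni o,B)$ is an $\R$-divisor $D\ge B$
such that, over a neighborhood of $o$, the pair $(X,D)$ is lc and
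$K+D\sim_\R 0$. It is called {\em klt\/} when $(X,D)$ is klt there.
The morphism has {\em weak Fano type\/} (wFt) if $(X/Z\ni o,0)$ has
a klt $\R$-complement which is big over $Z$.
It has {\em Fano type\/} (Ft) if it is also projective.
\end{defn}

\begin{defn}[{\cite[Definition~5.1]{Sh92}}]\label{n_comp}
An {\em $n$-complement\/} of $(X/Z\ni o,B)$ is a divisor $B^+$ such that,
over a neighborhood of $o$, the pair $(X,B^+)$ is lc, $n(K+B^+)\sim 0$,
and the multiplicities $b,b^+$ of $B,B^+$ at each prime divisor satisfy
\begin{equation}\label{def_ineq}
b^+\ge
\begin{cases}
1&\text{if } b=1,\\
\rddown{(n+1)b}/n&\text{if } b<1.
\end{cases}
\end{equation}
\end{defn}

\paragraph{Restrictions on indices.}
Fix a positive integer $I$, a real number $\ep>0$ and a nonrational vector
$v\in\R^l$. Let $\spn v$ be the smallest rational affine subspace through $v$,
and fix a vector $e$ parallel to $\spn v$ with $\norm e=1$ in the maximum norm.
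We say that $n$ {\em satisfies Restrictions\/} if $I|n$ and some
$v_n\in\spn v$ has the properties
$$
nv_n\in\Z^l,\qquad \norm{v_n-v}<\frac\ep n,\qquad
\norm{\frac{v_n-v}{\norm{v_n-v}}-e}<\ep .
$$

\begin{thm}[Boundedness of $n$-complements; {\cite[Theorem~3]{Sh20}}]\label{main}
Fix $I,\ep,v,e$ as above, an integer $d\ge0$, a compact set
$\Delta\subset[0,+\infty)^r$, and a set $\Gamma\subseteq[0,1]$ such that
$\Gamma\cap\Q$ satisfies the dcc.
There is a finite set $\sN$ of positive integers, all satisfying Restrictions,
with the following property.
Let $X/Z\ni o$ have wFt, with $\dim X\le d$ and connected $X_o$,
and let $B$ be a boundary for which one of the following holds:
\begin{description}
\item[\rm(1)] $(X/Z\ni o,B)$ has a klt $\R$-complement;
\item[\rm(2)] $B=\sum_{j=1}^r b_jD_j$, where $(b_1,\dots,b_r)\in\Delta$ and
the $D_j$ are effective Weil divisors such that $(X/Z\ni o,\sum y_jD_j)$ has an
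$\R$-complement for every $(y_1,\dots,y_r)\in\Delta$;
\item[\rm(3)] $(X/Z\ni o,B)$ has an $\R$-complement and the multiplicities
of $B$ lie in $\Gamma$.
\end{description}
Then $(X/Z\ni o,B)$ has an $n$-complement for some $n\in\sN$.
\end{thm}

\begin{add}\label{components}
The connectedness of $X_o$ can be replaced by a bound on the number of its
connected components. Components along which the pair has isomorphic formal
neighborhoods are counted once.
\end{add}

\begin{add}\label{fields}
The theorem holds over any field of characteristic $0$.
If a finite group acts on $(X/Z\ni o,B)$, the complement can be taken
invariant, with $\sN$ independent of the group.
\end{add}

We deduce all this from a statement about sequences.
A {\em Bohr set\/} is a set of the form
$$
\{n\in\N\mid \dist(n\alpha_\nu,\Z)<\eta\text{ for }\nu=1,\dots,s\},
\qquad \alpha_\nu\in\R,\ \eta>0 .
$$
The multiples of a given integer form a Bohr set, and a finite intersection of
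Bohr sets contains a Bohr set.
Fix a nonprincipal ultrafilter on $\N$. The words {\em for almost all $i$\/}
mean for all $i$ in some member of this ultrafilter.

\begin{thm}[Complements of sequences]\label{sequences}
Let $(X_i/Z_i\ni o_i,B_i)$, $i\in\N$, be pairs as in Theorem~\ref{main},
with fixed $d,\Delta,\Gamma$.
There is a Bohr set such that, for each of its elements $n$,
the $i$-th pair has an $n$-complement for almost all $i$.
\end{thm}

\begin{cor}[{\cite[Theorems~1 and~2]{Sh20}}]\label{existence}
Let $X/Z\ni o$ have wFt and $B$ be a boundary.
If $(X/Z\ni o,B)$ has an $\R$-complement, then it has $n$-complements for
infinitely many $n$ satisfying Restrictions.
If it has $n$-complements for infinitely many $n$, then it has an $\R$-complement.
\end{cor}

\begin{rem}
(1) The only property of Restrictions that we need is that they can be met in
every Bohr set. So $\sN$ can be found in any set of integers which meets all
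Bohr sets, for instance in the set of squares.

(2) The proof gives no estimate for the elements of $\sN$.
The companion theorem for generalized pairs
\cite[Theorem~4]{Sh20} \cite{CHHX} \cite{C} is not treated here.
\end{rem}

The proof is arranged as follows. Put $B^{(m)}=\rddown{mB}/m$, and consider a
sequence under assumption~(1).
Suppose first that, for one fixed $m$, almost all pairs $(X_i,B_i^{(m)})$ are
projective and semiexceptional.
Then the problem descends to bounded bases of fibrations
(Section~\ref{semiexc}), and it is solved on a single variety, the limit of
these bases (Section~\ref{limit}).
Otherwise we lower some multiplicities to make $-(K+B)$ big, and extend a
complement from a divisor (Section~\ref{klt}).
Assumptions (2) and (3) are reduced to (1) in Section~\ref{lc},
where the remaining statements are also proved.

\paragraph{Earlier work.}
Birkar \cite{B19} proved the boundedness for hyperstandard multiplicities, and
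Han, Liu and Shokurov \cite{HLSh} for dcc sets.
After Shokurov's proof of Theorem~\ref{main}, a shorter treatment of cases (1)
and (3) was given by Chen, Han, He and Xie \cite{CHHX}; it is the work closest
to ours. Three parts of these two proofs disappear below.

First, both proofs show that the monoid of effective divisor classes is constant
in suitable Fano type families \cite[Proposition~11]{Sh20}
\cite[Theorem~1.2]{CHHX}; the second uses the invariance of log plurigenera for this.
We need only the finite generation of this monoid on one variety.

Second, both run an induction through several types of generalized pairs, and
lift complements along fibrations in the semiexceptional case and again in the
klt case where $-(K+B)$ is not big.
Here the latter case is removed by a perturbation, and the former needs no
induction on the dimension. So there is one inductive statement, and it is about
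ordinary pairs. The canonical bundle formula is applied once, to an ordinary
projective pair with a fixed denominator.

Third, both carry nested finite sets of indices and the associated hyperstandard
sets through the induction. Sequences make these unnecessary.
We also do not use the boundedness of complements for dcc sets.

Much is borrowed. The following ideas are Shokurov's \cite{Sh20}:
approximating the boundary from below; separating the semiexceptional pairs;
replacing boundary components by generators of the effective monoid;
passing to the highest crepant model of an adjoint pair;
and reducing (2) to (3) and (3) to (1).
The stabilization of an Iitaka dimension appears in \cite{Sh20,CHX,CHHX}.
That only the multiplicities $j/(n+1)$ obstruct a small perturbation is used for
lc pairs in \cite{Sh20,CHHX} and is explicit in \cite[Proposition~3.2]{C}.
The extension from a divisor goes back to \cite{Sh92,PSh01,P}, and the
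Diophantine arguments are variants of those in \cite{BSh,HLSh}.
Limits over a larger field were applied to lc thresholds by de Fernex and
Musta\c t\u a \cite{dFM} and by Koll\'ar \cite{K08}.
For Fano type fibers over a dense set of points, compare \cite{CLZ}.

\paragraph{Results used in the proof.}
We use Kawamata--Viehweg vanishing, the negativity lemma, the formula for the
different, plt inversion of adjunction and the connectedness theorem
\cite{KM} \cite[Chapters~16--17]{K92}, and the following results.
\begin{description}
\item[\rm(A)] \cite{BCHM}
A klt pair with a big boundary and pseudoeffective log canonical divisor has a good
minimal model. On a $\Q$-factorial Ft variety the MMP can be run for any divisor;
it preserves Ft, and nef divisors are semiample. All this holds over a base.
A projective $\Q$-factorial Ft variety has a finitely generated Cox ring.
For a klt pair and any set of exceptional divisors of log discrepancy $\le1$,
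some projective birational morphism from a $\Q$-factorial variety extracts
exactly these divisors.

\item[\rm(B)] \cite[Theorems~1.7 and 1.8]{B19}
Given $d,m$, there is $N$ with the following property.
Let $X\to Z$ be an Ft contraction, $\dim X\le d$, and let $(X,\Lambda)$ be lc with
$m\Lambda$ integral and $-(K+\Lambda)$ nef over $Z$.
Then $\Lambda$ has an $N$-complement $C\ge\Lambda$ near any point of $Z$.

\item[\rm(C)] \cite[Proposition~6.3 and Theorem~1.10]{B19}
Given $d,m$, there are $q,N$ and a finite set $\mathfrak R\subset[0,1]\cap\Q$
with the following property. Let $(X,\Lambda)$ be as in (B) with $Z$ a point,
and let $f\colon X\to V$ be a contraction with $\dim V>0$ and
$K+\Lambda\sim_\Q0$ over $V$. Then
$$
q(K+\Lambda)\sim qf^*(K_V+\Lambda_V+M_V).
$$
The discriminant $\Lambda_V$ has multiplicities of the form $1-\rho/j$ with
$\rho\in\mathfrak R$, $j\in\N$. The moduli part descends to any sufficiently high
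resolution $W$ of $V$, and $qM_W$ is nef and Cartier.
Moreover, $N(K_V+C_V+M_V)\sim0$ for some $C_V\ge\Lambda_V$.
(The last assertion is the complement theorem for the generalized pair on $V$.
It applies since $V$ has Ft \cite[Lemma~2.8]{PSh09}.)

\item[\rm(D)] \cite[Theorem~1.1]{B21}
For $\delta>0$, the projective varieties $X$ of dimension $\le d$ which have a
$\delta$-lc boundary $\Sigma$ with $-(K+\Sigma)$ nef and big form a bounded family.
In particular, a fixed multiple of $-K$ is very ample on all $\delta$-lc Fano
varieties of dimension $\le d$.

\item[\rm(E)] \cite[Theorem~1.4]{HMX}
Given $d$, a dcc set in $[0,1]$ has a finite subset with the following property.
If an lc pair of dimension $\le d$ has multiplicities in the dcc set, then each
boundary component which contains a nonklt center has its multiplicity in the
finite subset.
\end{description}

\subsection{Notation and terminology}

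The field $k$ is algebraically closed of characteristic $0$, except in
Addendum~\ref{fields}. In the statements above $X$ is a normal irreducible variety
or algebraic space, and $Z$ is quasiprojective.
Divisors have real multiplicities, and a Weil divisor is an integral one.
We write $a(E,D)$ for the log discrepancy of a prime divisor $E$ over $X$.
We say that $D$ is lc or klt if $(X,D)$ is so, and speak of complements of $B$
when the morphism is understood.

If $K+D\sim_\R0$, then $D$ has a {\em crepant transform\/} on every birational
model. This transform preserves log discrepancies and any relation $n(K+D)\sim0$.

Limits of bounded real sequences are taken along the ultrafilter.
The terms of a sequence need only be defined for almost all $i$.
A sequence of pairs is {\em complementary\/} if the conclusion of
Theorem~\ref{sequences} holds for it.

\section{Elementary}

For a number or a divisor put $b^{(m)}=\rddown{mb}/m$.
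If $m|m'$, then $b^{(m)}\le b^{(m')}\le b$.

\begin{lemma}\label{round}
Let $b\in[0,1]$ and $b^+\in\Z/n$. Inequality~(\ref{def_ineq}) is equivalent to
each of
$$
b^+\ge b^{(n+1)},\qquad b^+\ge\min\{b^{(n+1)},n/(n+1)\}.
$$
If $b<1$, it is also equivalent to $n(1-b^+)<(n+1)(1-b)$.
It implies $b^+\ge b^{(m)}$ for every $m|n$.
\end{lemma}

\begin{proof}
The case $b=1$ is clear. For $b<1$ put $p=\rddown{(n+1)b}\le n$.
Then $nb^{(n+1)}=p-p/(n+1)$ lies in $(p-1,p]$. So each of the inequalities says
that the integer $nb^+$ is at least $p$. Finally, $p\ge\rddown{nb}\ge nb^{(m)}$.
\end{proof}

Consequently, every $n$-complement of a boundary $B'$ is an $n$-complement of $B$,
provided that at each prime divisor
\begin{equation}\label{compare}
b'\ge\min\{b^{(n+1)},n/(n+1)\}.
\end{equation}

\begin{lemma}\label{restrictions}
Every Bohr set has infinitely many elements satisfying Restrictions.
\end{lemma}

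\begin{proof}
Take a rational point $v_0\in\spn v$. Put $L=\spn v-v_0$, $w=v-v_0$ and
$T=L/(L\cap\Z^l)$. By Kronecker's theorem the multiples of $w$ are dense in $T$.
Shrinking the Bohr set, we can suppose that its elements satisfy $I|n$ and
$nv_0\in\Z^l$. Let it be given by $\alpha=(\alpha_1,\dots,\alpha_s)$ and $\eta$.

The closure $G$ of the multiples of $(w,\alpha)$ in $T\times(\R/\Z)^s$ is a compact
group. Each of its nonempty open subsets contains $n(w,\alpha)$ for infinitely many
$n>0$. The projection $G\to T$ is surjective and hence open. So the elements of $G$
whose last $s$ coordinates are within $\eta$ of $0$ project onto a neighborhood of
$0$. This neighborhood meets the image in $T$ of the open set
$$
\{-u\in L\mid 0<\norm u<\ep,\ \norm{u/\norm u-e}<\ep\}.
$$
Hence infinitely many $n$ in the Bohr set have $nw+u\in\Z^l$ for some such $u$.
Put $v_n=v+u/n$.
\end{proof}

\begin{lemma}\label{dirichlet}
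Let $C$ be a $\Q$-divisor on a normal variety, and let $D\sim_\R C$ have
multiplicities in $[0,1)$. Then $\rddown{(n+1)D}\sim nC$ for all $n$ in a Bohr set.
\end{lemma}

\begin{proof}
Write $D=C+\sum\alpha_\nu\ddiv\varphi_\nu$. Choose $\eta\in(0,1)$ smaller than $c$ and
$1-c$ for all nonzero multiplicities $c$ of $D$. Let $p_\nu$ be an integer nearest to
$n\alpha_\nu$. For all $n$ in a Bohr set, $nC$ is integral and
$nC+\sum p_\nu\ddiv\varphi_\nu$ differs from $nD$ by less than $\eta$ at every prime
divisor. An integer within $\eta$ of $nc$ equals $\rddown{nc+c}$, also for $c=0$.
\end{proof}

\begin{lemma}[Diagonal choice]\label{diagonal}
Suppose that, for each multiple $m'$ of $m$, a statement $S(i,m')$ holds for almost
all $i$. Then there are multiples $m_i$ of $m$ such that $S(i,m_i)$ holds for almost
all $i$, and each positive integer divides $m_i$ for almost all $i$.
\end{lemma}

\begin{proof}
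Put $m_i=m\cdot j_i!$, where $j_i$ is the largest $j\le i$ for which $S(i,m\cdot j!)$
holds. For each $j$, the number $j_i$ exists and is $\ge j$ for almost all $i$.
\end{proof}

\section{Technical}

Call $X/Z\ni o$ {\em standard\/} if $X$ is $\Q$-factorial, $X\to Z$ is a projective
contraction onto an affine variety, $o$ is closed, and $X$ has a big klt boundary
$\Sigma$ with $K+\Sigma\sim_\R0$. Positivity of divisors is understood over $Z$.

\begin{lemma}\label{standard}
In Theorem~\ref{sequences} under (1) or (3), we can suppose that the morphisms are
standard and that the given $\R$-complements are defined over the whole base.
\end{lemma}

\begin{proof}
Replace $Z$ by the Stein factorization. Since $X_o$ is connected, only one point lies
over $o$, and the germ along $X_o$ is unchanged. Shrink $Z$ to an affine variety over
which the given complement and a big klt $\R$-complement $\Sigma$ of $0$ are defined.

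Take a log resolution $W\to X$ of $(X,\Sigma)$ which is projective over $Z$.
Let $\Sigma_W$ be the birational transform of $\Sigma$ plus all exceptional divisors
with a multiplicity slightly less than $1$. Then $\Sigma_W$ is big and klt, and
$K_W+\Sigma_W\sim_\R E\ge0$, where the components of $E$ are exactly the exceptional
divisors. No other effective divisor is $\R$-linearly equivalent to $E$.
So a good minimal model, which exists by (A), contracts exactly the components of $E$.
This model is $\Q$-factorial, has Ft, and is isomorphic to $X$ in codimension $1$.
By crepant transform it has the same complements as $X$.

Finally, replace $o$ by a closed point of its closure. Any neighborhood of the new
point contains the old one.
\end{proof}

For a boundary $\Lambda$ on a standard $X/Z\ni o$ put
$$
\sC(\Lambda)=\{D\ge\Lambda\mid K+D\sim_\R0\}.
$$
No condition on singularities is imposed. When $Z$ is a point, $\Lambda$ is called
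{\em semiexceptional\/} \cite{Sh20} if $\sC(\Lambda)$ is nonempty and all its members
are lc.

\begin{const}[Maximal model]\label{model}
Let $\Lambda$ be a $\Q$-boundary with $\sC(\Lambda)\ne\emptyset$.
The $-(K+\Lambda)$-MMP over $Z$ gives a model $(X',\Lambda')$ and a contraction $f$:
$$
X\dashrightarrow X'\stackrel f\to V,\qquad
-(K_{X'}+\Lambda')\sim_\Q f^*A,\quad A\text{ ample}.
$$
By the negativity lemma,
\begin{equation}\label{worse}
a(E,\Lambda')\le a(E,\Lambda)\quad\text{for all }E.
\end{equation}
So the crepant transform identifies $\sC(\Lambda)$ with
\begin{equation}\label{members}
\sC(\Lambda')=\{\Lambda'+f^*G\mid 0\le G\sim_\R A\}.
\end{equation}
To see this equality, write an effective divisor $\sim_\R f^*A$ as a convex combination
of effective $\Q$-divisors $\sim_\Q f^*A$. These come from $V$, as $f$ is a contraction.
If some member of $\sC(\Lambda)$ is lc, then so is $\Lambda'$.

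The field $F(\Lambda)=k(V)\subseteq k(X)$ consists of the ratios of sections of multiples
of $-(K+\Lambda)$. A prime divisor $E$ over $X$ is {\em vertical for\/} $\Lambda$ if
$\ord_E$ is nontrivial on $F(\Lambda)$, and {\em horizontal\/} otherwise.
\end{const}

\begin{lemma}\label{vertical}
{\rm(1)} $E$ is horizontal for $\Lambda$ if and only if $a(E,D)$ is the same for all
$D\in\sC(\Lambda)$.

{\rm(2)} Let $g\colon Y\to X$ be a birational morphism with standard $Y/Z\ni o$, and let
$\Lambda_1$ be a $\Q$-boundary on $Y$ with $\sC(\Lambda_1)\neq\emptyset$ and
$g_*\Lambda_1\ge\Lambda$. Then $F(\Lambda_1)\subseteq F(\Lambda)$.
If these fields have the same transcendence degree, then $\Lambda_1$ and $\Lambda$ have
the same vertical divisors.
\end{lemma}

\begin{proof}
(1) If $E$ is horizontal, then $\ord_Ef^*G=0$ for every $G$ in~(\ref{members}).
Otherwise the center of $E$ on $V$ is a proper subvariety, and $G$ can be chosen to
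contain it or not.

(2) Sections of multiples of $-(K_Y+\Lambda_1)$ give sections of the same multiples of
$-(K+\Lambda)$. A valuation which is trivial on a field is trivial on any algebraic
extension.
\end{proof}

\paragraph{Stable denominators.}
A {\em $0$-sequence\/} is a sequence of pairs $(X_i/Z_i\ni o_i,B_i)$ of dimension
$\le d$, with standard morphisms and lc boundaries, such that $K_{X_i}+B_i\sim_\R0$.
For each $m$, the transcendence degree of $F(B_i^{(m)})$ over $k$ has one value
$\kappa_m$ for almost all $i$. Put $\kappa=\min_m\kappa_m$, and call $m$ {\em stable\/}
if $\kappa_m=\kappa$. By Lemma~\ref{vertical}, (2), any multiple $m'$ of a stable $m$ is
stable, and $B_i^{(m')}$ has the same vertical divisors as $B_i^{(m)}$ for almost all $i$.

\section{Limit varieties: nonvanishing}\label{limit}

The divisors $B_i$ below may have an unbounded number of components with arbitrarily
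small multiplicities.

\begin{prop}\label{nonvanishing}
Fix $d,N$ and $\delta>0$. Let $U_i$ be projective $\Q$-factorial varieties of dimension
$\le d$, having $\delta$-lc boundaries $\Sigma_i$ with $-(K_{U_i}+\Sigma_i)$ nef and big.
Let $B_i\sim_\R C_i$ be effective divisors on $U_i$ such that
\begin{description}
\item[\rm(1)] $NC_i$ is integral and $-(K_{U_i}+C_i)$ is pseudoeffective;
\item[\rm(2)] every divisor $D\ge B_i^{(N)}$ with $D\sim_\R C_i$ has multiplicities $<1$.
\end{description}
Then, for each $n$ in a Bohr set, $nC_i-\rddown{(n+1)B_i}$ is linearly equivalent to an
effective Weil divisor for almost all $i$.
\end{prop}

\begin{proof}
Let $k^*$ be the field of sequences in $k$ modulo equality for almost all $i$.
It is algebraically closed. A sequence of subvarieties of bounded degree in a fixed
projective space gives points of a finite type part of the Hilbert scheme, and hence
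a $k^*$-point of it. The corresponding variety over $k^*$ is their {\em limit}.

Conversely, finitely many varieties, morphisms, divisors and rational functions over
$k^*$ are defined over a finitely generated $k$-algebra $R\subset k^*$. Representatives
of its generators define closed points $t_i\in\Spec R$ for almost all $i$, and any
nonempty open subset contains almost all $t_i$. So these objects have
{\em specializations\/} for almost all $i$. A constructible property holds over $k^*$
exactly when it holds for almost all specializations, and a limit specializes to the
original sequence.

\step1{The limit of the $U_i$ is $\Q$-factorial and has Ft.}
By (D) we can embed the $U_i$ into one projective space with bounded degree.
Then $\deg(-K_{U_i})$ is bounded too.
Adding a general divisor to $\Sigma_i$ gives a $\delta/2$-lc member of $\sC(0)$.
So the anticanonical models of the $U_i$ are $\delta/2$-lc Fano varieties, and
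$-qK$ is very ample on all of them for a fixed $q\ge2$.
Divide a general member of this linear system by $q$ and take its crepant transform.
We obtain a klt boundary $\Theta_i$ on $U_i$ such that $q(K_{U_i}+\Theta_i)\sim0$ and
$|q\Theta_i|$ defines a birational map.

The pairs $(U_i,\Theta_i)$ have a limit $(U,\Theta)$. Normality and the properties just
listed are constructible, so $U$ has Ft. A small projective $\Q$-factorialization of $U$
specializes to isomorphisms, because the $U_i$ are $\Q$-factorial. So it is an isomorphism.

\step2{The limit of the $B_i$.}
By (1) the numbers $\deg B_i=\deg C_i$ are bounded, and the $C_i$ have a limit $C$ on $U$.
Write
$$
B_i=\sum_{j\ge1}b_{ij}P_{ij},\qquad b_{i1}\ge b_{i2}\ge\dots\ge0,
$$
with distinct prime divisors $P_{ij}$, and put $b_j=\lim_ib_{ij}$. Then $\sum b_j<\infty$.
For each $m$,
\begin{equation}\label{floor_limit}
\rddown{mB_i}\le\sum_j\rddown{mb_j}P_{ij}\quad\text{for almost all }i.
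\end{equation}
Indeed, choose $j_0$ with $mb_{j_0}<1$. For almost all $i$ we have
$mb_{ij}<\rddown{mb_j}+1$ for all $j\le j_0$, and then $\rddown{mb_{ij}}=0$ for $j\ge j_0$.

From now on $j$ runs over the indices with $b_j>0$. For each of them, $\deg P_{ij}$ is
bounded for almost all $i$. Let $P_j$ be the limit divisor on $U$.
We have $\sum b_j\deg P_j\le\deg C$.

\step3{Reduction to finitely many components.}
The Cox ring of $U$ is finitely generated. So there is a reduced divisor $G$ such that
every effective Weil divisor is linearly equivalent to an effective one supported on $G$.
Enlarge $G$ to contain the finitely many $P_j$ with $b_j\ge1/N$.
Choose effective $\widetilde P_j\sim P_j$ supported on $G$, with $\widetilde P_j=P_j$ when
$b_j\ge1/N$. By the degree bound, $\sum b_j\widetilde P_j$ converges to an $\R$-divisor.

Let $\gamma$ be a curve which moves in a family covering $U$. Its specializations
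$\gamma_i$ have the same property, so they meet effective divisors nonnegatively.
For any finite set $J$ of indices and almost all $i$,
$$
C\cdot\gamma=B_i\cdot\gamma_i\ge\sum_{j\in J}b_{ij}\,P_j\cdot\gamma .
$$
Taking limits gives $(C-\sum b_j\widetilde P_j)\cdot\gamma\ge0$.
Hence $C-\sum b_j\widetilde P_j$ is pseudoeffective \cite{BDPP}, and by (A) it is effective
modulo $\sim_\R$. Thus there is a divisor $D$ on $U$ with
$$
D\sim_\R C,\qquad D\ge\sum b_j\widetilde P_j\ge\sum_{b_j\ge1/N}b_jP_j .
$$
By (\ref{floor_limit}), almost all specializations of $D$ are $\ge B_i^{(N)}$.
So by (2) the multiplicities of $D$ lie in $[0,1)$.

\step4{Conclusion.}
By Lemma~\ref{dirichlet}, for all $n$ in a Bohr set of multiples of $N$,
$$
nC\sim\rddown{(n+1)D}\ge\sum_j\rddown{(n+1)b_j}\widetilde P_j
\sim\sum_j\rddown{(n+1)b_j}P_j .
$$
The inequality holds because its right side is an integral divisor $\le(n+1)D$.
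For a fixed $n$ these sums are finite, so the relations specialize for almost all $i$.
Now apply (\ref{floor_limit}) with $m=n+1$.
\end{proof}

\section{Semiexceptional complements: lifting from a bounded base}\label{semiexc}

In this section all $Z_i$ are points.

\begin{prop}\label{no_vertical}
Let $(X_i,B_i)$ be a $0$-sequence. Suppose that, for some $m$ and almost all $i$,
$$
a(E,D)>0\quad\text{for all }D\in\sC(B_i^{(m)})\text{ and all $E$ vertical for }B_i^{(m)}.
$$
Then the sequence is complementary.
\end{prop}

\begin{proof}
We omit the index $i$; the integers $q,N$ below do not depend on it.
Apply Construction~\ref{model} to $\Lambda=B^{(m)}$.
For horizontal $E$ and $D\in\sC(\Lambda)$ we have $a(E,D)=a(E,B)\ge0$.
So all members of $\sC(\Lambda)$ are lc.

If $V$ is a point, then $\sC(\Lambda)=\{B\}$. By (B), applied to $(X',\Lambda')$, we have
$N(K+B)\sim0$, and $B$ is its own $n$-complement whenever $N|n$.
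So we can suppose that $\dim V>0$.

\step1{Adjunction.}
We recall the definition of the discriminant. Let $\sA$ be the set of divisors
$B+\sum c_\nu\ddiv\varphi_\nu$ with $c_\nu\in\R$ and $\varphi_\nu\in k(V)^\times$.
It contains $\sC(\Lambda)$ by (\ref{members}).
For vertical $E$, the restriction of $\ord_E$ to $k(V)$ is $l_E\ord_Q$, where $Q$ is a prime
divisor over $V$ and $l_E\in\N$. We say that $E$ lies over $Q$.
For $D\in\sA$ or $D=\Lambda'$, and a model $U$ of $V$, put
$$
t(Q,D)=\min_{E\text{ over }Q}\frac{a(E,D)}{l_E},\qquad
D_U=\sum_{Q\subset U}(1-t(Q,D))\,Q .
$$
The minimum is the lc threshold over the generic point of $Q$, and it is attained on a log
resolution. We write $\Lambda_U$ for $\Lambda'_U$.

Adding $c\ddiv\varphi$ to $D$, where $\varphi\in k(V)^\times$, adds $c\ddiv\varphi$ to $D_U$.
Hence, for $E$ over $Q$,
\begin{equation}\label{affine}
a(E,D)=r_E+l_E\,t(Q,D),\qquad r_E\ge0\text{ independent of }D\in\sA .
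\end{equation}
Also, $D\in\sA$ is the crepant transform of $\Lambda'+f^*(D_V-\Lambda_V)$.
So it belongs to $\sC(\Lambda)$ exactly when $D_V\ge\Lambda_V$.

Take $q,N,C_V$ from (C), with $qm|N$. Then $C_V$ is the discriminant of a member
$C\in\sC(\Lambda)$, and $N(K+C)\sim0$.
On every high resolution $W$ of $V$ we have $N(K_W+C_W+M_W)\sim0$, so $NC_W$ is integral.
By hypothesis $t(Q,C)>0$. Therefore
\begin{equation}\label{gap}
t(Q,\Lambda')\ge t(Q,C)\ge1/N\quad\text{for all }Q.
\end{equation}
Only finitely many numbers $1-\rho/j$ of (C) are $\le1-1/N$.
So, after replacing $N$ by a multiple, $N\Lambda_V$ is integral.

\step2{A bounded model of $V$.}
Let $\pi\colon W\to V$ be a high log resolution. Then $t(Q,\Lambda')$ is the log discrepancy
of $Q$ for $(W,\Lambda_W)$, and it is positive.
The divisor $M_W+\frac12\pi^*A$ is nef and big. So it is $\Q$-linearly equivalent to some
$G\ge0$ for which $(W,\Lambda_W+2G)$ has nonnegative log discrepancies.
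Put $\Sigma=\pi_*(\Lambda_W+G)$. Then $-(K_V+\Sigma)\sim_\Q\frac12A$ and, by (\ref{gap}),
$$
\frac1{2N}\le a(Q,\Sigma)\le t(Q,\Lambda').
$$
By (A) there is a $\Q$-factorial model $U\to V$ which extracts exactly the exceptional $Q$
with $t(Q,\Lambda')\le1$. With the crepant pullback of $\Sigma$, it is a variety as in
Proposition~\ref{nonvanishing}. Every vertical prime divisor $P$ on $X$ lies over a divisor
$Q$ on $U$, because $t(Q,\Lambda')\le a(P,\Lambda')\le1$ by (\ref{worse}).

The divisors $B_U\sim_\R C_U$ are effective, since both are $\ge\Lambda_U\ge0$.
Condition (1) of Proposition~\ref{nonvanishing} holds, since $NC_U$ is integral and
$-(K_U+C_U)\sim_\Q M_U$ is the image of a nef divisor.
For condition (2), note that any divisor $\sim_\R C_U$ is $D_U$ for some $D\in\sA$.
If $D_U\ge B_U^{(N)}$, then $D_V\ge B_V^{(N)}\ge\Lambda_V$. So $D\in\sC(\Lambda)$, and all
$t(Q,D)$ are positive by hypothesis.

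\step3{Lifting.}
By Proposition~\ref{nonvanishing}, for each $n$ in a Bohr set of multiples of $N$ and almost
all $i$, there is $\varphi\in k(V)^\times$ with $nC_U+\ddiv\varphi\ge\rddown{(n+1)B_U}$.
On $X$ put
$$
B^+=C+\frac1n\ddiv\varphi\in\sA .
$$
Then $n(K+B^+)\sim0$, and $B^+$ agrees with $B$ at the horizontal prime divisors.
By Lemma~\ref{round}, $n\,t(Q,B^+)<(n+1)\,t(Q,B)$ for every prime divisor $Q$ on $U$.
So (\ref{affine}) gives
$$
n\,a(P,B^+)<(n+1)\,a(P,B)
$$
for every vertical prime divisor $P$ on $X$.
By Lemma~\ref{round} again, $B^+$ satisfies (\ref{def_ineq}) and $B^+\ge\Lambda$.
Thus $B^+\in\sC(\Lambda)$, and so $B^+$ is lc.
\end{proof}

\begin{prop}\label{semiexceptional}
A $0$-sequence $(X_i,B_i)$ is complementary if, for some $m$, the boundary $B_i^{(m)}$ is
semiexceptional for almost all $i$.
\end{prop}

\begin{proof}
Say that a $0$-sequence $(Y_i,D_i)$ {\em dominates\/} $(X_i,B_i)$ if there are birational
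morphisms $g_i\colon Y_i\to X_i$ such that, for each $m'$,
$$
g_{i*}D_i^{(m')}\ge B_i^{(m')}\quad\text{for almost all }i.
$$
This relation is transitive, and $g_{i*}$ maps $\sC(D_i^{(m')})$ crepantly into
$\sC(B_i^{(m')})$. So our hypothesis passes to a dominating sequence.
The conclusion passes back by (\ref{compare}).
Hence we can suppose that no dominating sequence has a smaller $\kappa$.
Replacing $m$ by a multiple, we can also suppose that $m$ is stable.

If Proposition~\ref{no_vertical} applies with some multiple of $m$, we are done.
Suppose not. Then Lemma~\ref{diagonal} gives multiples $m_i$ of $m$, members
$D_i\in\sC(B_i^{(m_i)})$, and divisors $E_i$ with $a(E_i,D_i)\le0$ which are vertical for
$B_i^{(m_i)}$, hence for $B_i^{(m)}$.
By semiexceptionality $D_i$ is lc and $a(E_i,D_i)=0$.

If $E_i$ is a divisor on $X_i$, put $Y_i=X_i$. Otherwise let $\Sigma_i$ be a big klt member
of $\sC(0)$. For small $s>0$ the boundary $(1-s)D_i+s\Sigma_i$ is big and klt, and its log
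discrepancy at $E_i$ is less than $1$. By (A) we can extract $E_i$ alone and obtain a
standard $Y_i$. Keep the notation $D_i$ for the crepant transform on $Y_i$.
Each integer divides almost all $m_i$, so $(Y_i,D_i)$ dominates $(X_i,B_i)$.

By the minimality of $\kappa$ and the stability of $m$, the fields
$F(D_i^{(m)})\subseteq F(B_i^{(m)})$ have the same transcendence degree for almost all $i$.
By Lemma~\ref{vertical}, $E_i$ is vertical for $D_i^{(m)}$, and the multiplicity at $E_i$ is
not constant on $\sC(D_i^{(m)})$. But this multiplicity is always $\ge1$.
So some member of $\sC(D_i^{(m)})$ is not lc, a contradiction.
\end{proof}

\section{Klt type complements: extension from a divisor}\label{klt}

The two lemmas of this section are the usual tie breaking and extension arguments.
We prove them in the form that we need.

\begin{lemma}\label{plt}
Let $X/Z\ni o$ be standard and $\Lambda$ be a boundary such that $-(K+\Lambda)$ is big and
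$\sC(\Lambda)$ has a klt member. If $Z$ is a point, suppose that $\Lambda$ is not
semiexceptional. Then there are a birational morphism $g\colon Y\to X$ with standard
$Y/Z\ni o$ and a plt pair $(Y,\Theta)$ such that $-(K_Y+\Theta)$ is ample,
$g_*\Theta\ge\Lambda$, and $S=\rddown\Theta$ is a prime divisor contained in $Y_o$.
\end{lemma}

\begin{proof}
Let $C\in\sC(\Lambda)$ be klt. There is $D\in\sC(\Lambda)$ which is not lc but is klt outside
$X_o$. If $Z$ is a point, this is the hypothesis. Otherwise take
$D=C+\frac\lambda p\sum_{j=1}^p\ddiv h_j$, where the $h_j$ are general functions on $Z$
vanishing at $o$ and $p\gg\lambda\gg0$.

Write $-(K+\Lambda)$, modulo $\sim_\R$, as an ample divisor plus $G\ge0$. Replace $C$ and $D$
by their convex combinations with $\Lambda+G$, giving the latter one and the same small weight.
They keep the stated singularities and remain $\ge\Lambda$, and now
$-(K+C)\sim_\R-(K+D)\sim_\R2A$ with $A$ ample.

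Let $h\colon W\to X$ be a log resolution and $C_W,D_W$ be the crepant pullbacks.
Take a small general effective divisor $F$, supported on the whole normal crossing divisor,
with $h^*A-F$ ample. Increase $t$ from $0$ until a multiplicity of $(1-t)C_W+tD_W+F$ reaches
$1$. This happens for some $t<1$. It happens at a single component $S$ since $F$ is general,
and $S$ lies over $o$ since $F$ is small. Add a general effective divisor $\sim_\R h^*A-F$ with
small multiplicities, and push down to $X$. We obtain an lc boundary $\Omega\ge\Lambda$ with
$-(K+\Omega)\sim_\R A$, for which $S$ is the only divisor of log discrepancy $0$.

If $S$ is a divisor on $X$, take $(Y,\Theta)=(X,\Omega)$.
Otherwise put $\Omega_s=(1-s)\Omega+s\Lambda$, which is klt for $s\in(0,1]$.
By (A), for small $s$ we can extract $S$ alone by $g\colon Y\to X$.
Then $-S$ is $g$-ample, as $X$ is $\Q$-factorial.
Put $\Theta=S+g_*^{-1}\Omega_s$. It is plt because $S+g_*^{-1}\Omega$ is, and
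$$
-(K_Y+\Theta)\sim_\R g^*A+s\bigl(g^*(\Omega-\Lambda)-a(S,\Lambda)S\bigr)
$$
is ample for small $s$. Lowering the multiplicity of $S$ slightly shows that $Y$ has Ft.
\end{proof}

For such $(Y,\Theta)$, adjunction gives a projective klt pair $(S,\Theta_S)$ with
$-(K_S+\Theta_S)$ ample. Let $(T,\Theta_T)$ be its {\em highest crepant model}, which extracts
all exceptional divisors of log discrepancy $\le1$. It is a klt pair with a boundary, and
$-(K_T+\Theta_T)$ is nef and big. So it satisfies (1) of Theorem~\ref{main} in dimension
$\dim Y-1$.

\begin{lemma}\label{extension}
If $(T,\Theta_T)$ has an $n$-complement, then so does $(Y/Z\ni o,\Theta)$.
\end{lemma}

\begin{proof}
Apply Construction~\ref{model} to $\Lambda=\Theta^{(n+1)}$, and let $(Y',\Lambda')$ be the result.
The divisor $-(K_Y+\Lambda)$ is the sum of an ample divisor and of $\Theta-\Lambda\ge0$, which
does not contain $S$. So $-(K_{Y'}+\Lambda')$ is nef and big, and $S$ has a birational
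transform $S'$ on $Y'$.

Take a common log resolution $W$ of $Y$ and $Y'$. Let $\Theta_W,\Lambda_W$ be the crepant
pullbacks of $\Theta,\Lambda'$, and $S_W$ be the birational transform of $S$.
Since $-(K_Y+\Theta)$ is nef and $\Theta\ge\Lambda$, the negativity lemma over $Y'$ gives
$\Theta_W\ge\Lambda_W$. In particular, $(Y',\Lambda')$ is plt, and $\Lambda_W=S_W+\Xi$, where
$\Xi$ has multiplicities $<1$.

\step1{A complement on $S'$.}
Let $\Lambda_{S'}$ be the different of $\Lambda'$ on $S'$, and let $\lambda$ be its multiplicity
at a prime divisor $P$ on $S'$. Restricting $\Theta_W-S_W\ge\Xi$ to $S_W$, we get
$a(P,\Theta_S)\le1-\lambda\le1$. So $P$ is a divisor on $T$, and $\Theta_T$ has multiplicity
$\ge\lambda$ at $P$. Therefore the crepant transform $R$ on $S'$ of the given complement
satisfies $nR\ge\rddown{(n+1)\Lambda_{S'}}$.

By the formula for the different,
$$
\lambda=1-\frac1p+\frac j{p(n+1)}
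$$
for some integers $p\ge1$, $j\ge0$. So the fractional part of $(n+1)\lambda$ is at most
$1-1/p\le\lambda$, that is, $\rddown{(n+1)\lambda}\ge n\lambda$. Hence $R\ge\Lambda_{S'}$.

\step2{Extension.}
The crepant transform $R_W$ of $R$ on $S_W$ satisfies $R_W\ge\Xi|_{S_W}$.
Since $nR_W$ is integral and $\Xi$ has multiplicities $<1$, normal crossings give
$nR_W\ge\rddown{(n+1)\Xi}|_{S_W}$. The difference of these two divisors belongs to the linear
system of $L|_{S_W}$, where
$$
L=-n(K_W+S_W)-\rddown{(n+1)\Xi}=K_W+S_W+\rdup{-(n+1)(K_W+\Lambda_W)}.
$$
As $Z$ is affine, Kawamata--Viehweg vanishing gives $H^1(W,L-S_W)=0$.
So the difference is the restriction of some $G\in|L|$.
Let $\Lambda^+$ be the image on $Y'$ of
$$
S_W+\frac1n\bigl(\rddown{(n+1)\Xi}+G\bigr).
$$
Then $n(K_{Y'}+\Lambda^+)\sim0$, and the different of $\Lambda^+$ on $S'$ is $R$.
Also $\Lambda^+\ge\Lambda'$, because $(n+1)\Lambda'$ is integral and effective.

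\step3{Singularities.}
For $0<s<1$ consider $(1-s)\Lambda^++s\Lambda'$. Its different on $S'$ is klt, so it is plt
near $S'$ by inversion of adjunction. The negative of its log canonical divisor is nef and
big, so its nonklt locus is connected near $Y'_o$. Hence it is plt near $Y'_o$.
Letting $s\to0$ on a fixed log resolution, we see that $\Lambda^+$ is lc near $Y'_o$.

By Construction~\ref{model}, the crepant transform of $\Lambda^+$ on $Y$ is
$\ge\Theta^{(n+1)}$. By Lemma~\ref{round} it is an $n$-complement of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sequences} under {\rm(1)}]
We use induction on $d$; the case $d=0$ is trivial.
Apply Lemma~\ref{standard} and replace $B_i$ by its klt $\R$-complement.
We obtain a $0$-sequence of klt pairs.
By Proposition~\ref{semiexceptional} we can suppose that one of two cases occurs.
Either $\dim Z_i>0$ for almost all $i$, or almost all $Z_i$ are points and, for each $m$,
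almost all $B_i^{(m)}$ are not semiexceptional.

\step1{The horizontal multiplicities have a fixed denominator.}
Take a stable $m$. Let $H_i$ be the part of $B_i$ which is horizontal for $B_i^{(m)}$.
Apply (B) to the maximal model of $B_i^{(m)}$. After shrinking $Z_i$, which does not change
the fields $F$, the set $\sC(B_i^{(m)})$ contains a divisor $C_i$ with $NC_i$ integral.
Here $N$ is independent of $i$. This set also contains $B_i$.
So $NH_i$ is integral by Lemma~\ref{vertical}, (1).

\step2{Perturbation.}
By Lemma~\ref{diagonal} choose multiples $m_i$ of $mN$ such that each integer divides almost
all $m_i$, and $B_i^{(m_i)}$ has the same vertical divisors as $B_i^{(m)}$.
If the $Z_i$ are points, we require also that $B_i^{(m_i)}$ is not semiexceptional.
The horizontal part of $B_i^{(m_i)}$ is $H_i$, so
$$
\Lambda_i=B_i^{(m_i)}-\frac1{m_i}H_i
$$
is a boundary. We claim that $-(K_{X_i}+\Lambda_i)$ is big.
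By Lemma~\ref{vertical}, (1), for each vertical component of $B_i$ some member of
$\sC(B_i^{(m_i)})$ exceeds $B_i^{(m_i)}$ at that component.
Let $D_i$ be the average of these members and of $B_i$.
Then $D_i-\Lambda_i\sim_\R-(K_{X_i}+\Lambda_i)$ is effective, and its support contains
$\Supp B_i$. Since $B_i\sim_\R-K_{X_i}$ is big, the claim follows.

Furthermore,
\begin{equation}\label{harmless}
\Lambda_i\ge B_i^{(n+1)}\quad\text{if }N|n\text{ and }(n+1)|m_i .
\end{equation}
This is clear at vertical divisors. A horizontal multiplicity $b$ of $B_i$ has $nb\in\Z$ and
$b<1$, so $b^{(n+1)}=b-b/(n+1)\le b-b/m_i$.

\step3{Induction.}
Lemma~\ref{plt} applies to $\Lambda_i$ and gives pairs $(Y_i,\Theta_i)$ and
$(T_i,\Theta_{T_i})$. By induction the last sequence is complementary.
Take a multiple $n$ of $N$ in its Bohr set. By Lemma~\ref{extension}, $\Theta_i$ has an
$n$-complement for almost all $i$. Its image on $X_i$ is an $n$-complement of $\Lambda_i$.
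By (\ref{harmless}) and (\ref{compare}), it is an $n$-complement of $B_i$ for almost all $i$.
\end{proof}

\section{Lc type complements}\label{lc}

Almost all pairs in Theorem~\ref{sequences} satisfy the same one of the assumptions (1)--(3).
So the assumptions can be treated separately.

\begin{proof}[Proof of Theorem~\ref{sequences} under {\rm(3)}]
Apply Lemma~\ref{standard}. Let $N$ be a common denominator of the finite subset given by (E)
for $\Gamma\cap\Q$. Let $\Lambda_i$ be the part of $B_i$ whose multiplicities are rational but
not in $\Z/N$. Its maximal model $(X_i',\Lambda_i')$ is lc.
In fact it is klt: since $X_i'$ is klt, a nonklt center would lie on a component of
$\Lambda_i'$, which is impossible by (E).
A general $G$ in (\ref{members}) now gives a klt member $C_i\in\sC(\Lambda_i)$.

Let $D_i$ be an $\R$-complement of $B_i$. For $0<s_i<1$ the boundary
$B_i'=(1-s_i)D_i+s_iC_i$ is klt, and
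$$
K_{X_i}+B_i'\sim_\R0,\qquad B_i'\ge\Lambda_i,\qquad B_i'\ge(1-s_i)B_i .
$$
A nonzero multiplicity $b$ of $B_i$ outside $\Lambda_i$ is irrational or lies in $\Z/N$.
If $N|n$, then $(n+1)b\notin\Z$ unless $b=1$. In all cases $b>\min\{b^{(n+1)},n/(n+1)\}$.
So we can take $s_i$ so small that (\ref{compare}) holds for $B_i',B_i$ and all multiples
$n\le i$ of $N$. The sequence with boundaries $B_i'$ satisfies (1) and is complementary.
Hence so is the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sequences} under {\rm(2)}]
Write $B_i=\sum_jb_{ij}D_{ij}$, omitting the coordinates which vanish identically on $\Delta$.
For every $y\in\Delta$ the divisor $\sum y_jD_{ij}$ is a boundary near the fiber over $o_i$.
So, after shrinking $Z_i$, the multiplicities of the $D_{ij}$ are bounded independently of $i$.
Put $x_j=\lim_ib_{ij}$ and $B_i'=\sum x_jD_{ij}$. Then $x\in\Delta$ by compactness.
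The $B_i'$ have $\R$-complements, and their multiplicities lie in a finite set.
By case (3) they form a complementary sequence.
The largest difference between multiplicities of $B_i$ and $B_i'$ has limit $0$.
So, for each $n$, we have $B_i^{(n+1)}\le B_i'$ for almost all $i$. Apply (\ref{compare}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no finite set works. Then for each $i$ there is a pair as in the theorem which has
no $n$-complement for any $n\le i$ satisfying Restrictions.
Theorem~\ref{sequences} gives a Bohr set for this sequence, and by Lemma~\ref{restrictions} it
contains some $n$ satisfying Restrictions.
The $i$-th pair has an $n$-complement for almost all $i$, and so for some $i\ge n$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Addenda~\ref{components} and~\ref{fields}]
Let $Z$ be affine, and let $o_1,\dots,o_c$ be the points over $o$ in the Stein factorization.
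By Lemma~\ref{round}, the $n$-complements near $o_j$ are those divisors
$$
\frac1n\Bigl(\rdup{nB^{(n+1)}}+G\Bigr),\qquad
G\in\Bigl|-nK-\rdup{nB^{(n+1)}}\Bigr|,
$$
which are lc near $X_{o_j}$. Here a section defined near $o_j$ becomes global after
multiplication by a function which does not vanish at $o_j$.
If one member of a finite dimensional subsystem gives an lc divisor near $X_{o_j}$, then so does
a general member, by Bertini's theorem on a log resolution of the subsystem.
Thus an $n$-complement exists near $o$ as soon as one exists near each $o_j$.
The condition on a general member can be tested after completion at $o_j$, since completion
is faithfully flat and regular.

For Addendum~\ref{components}, a sequence of counterexamples therefore gives boundedly many
sequences with connected fibers. Intersect their Bohr sets and conclude as for
Theorem~\ref{main}.

Now let $k$ be any field of characteristic $0$. After extension to $\overline k$, the points of
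the Stein factorization which come from one component of $X_o$ are Galois conjugate.
So one $n\in\sN$ serves all of them. The corresponding sections lie in the $\overline k$-span of
finitely many sections over $k$. Since $k$ is infinite, a general $k$-linear combination of the
latter gives an $n$-complement over $k$.

Finally, consider a sequence of pairs with actions of finite groups.
Under (2), replace $B_i$ by the divisor $B_i'$ from the proof of that case. It is invariant for
almost all $i$, because its multiplicities are the elements of a fixed finite set nearest to
those of $B_i$. So we can assume (1) or (3).
The quotient pairs have multiplicities $1-(1-b)/p$, where $b$ is a multiplicity of $B_i$,
possibly $0$, and $p$ is a ramification index. This operation preserves the dcc for the rational
multiplicities. Averages of $\R$-complements over the group descend to the quotient.
So the quotients have wFt and satisfy (1) or (3), and form a complementary sequence.
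Under crepant pullback, both $1-b$ and $1-b^+$ are multiplied by $p$.
By Lemma~\ref{round} the pullback of an $n$-complement is an invariant $n$-complement.
Again we conclude as for Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{existence}]
For the first statement, apply Theorem~\ref{sequences} under (3) to the constant sequences at
$o_1,\dots,o_c$, and Lemma~\ref{restrictions} to the intersection of their Bohr sets.
Combine the complements as in the previous proof.

For the second, the small modification in the proof of Lemma~\ref{standard} makes $X$
$\Q$-factorial and projective over an affine $Z$. Infinitely many of the boundaries $B^{(n+1)}$
have $\R$-complements, and they converge to $B$. So $-(K+B)$ is pseudoeffective over $Z$,
and its MMP ends with a pair $(X',B')$ for which $-(K_{X'}+B')$ is semiample.
Infinitely many of the pairs $(X',B'^{(n+1)})$ are lc near $X_o'$, and hence so is $(X',B')$.
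Add a general effective divisor $\sim_\R-(K_{X'}+B')$ with small multiplicities.
The crepant transform of the sum on $X$ is an $\R$-complement of $B$.
\end{proof}

\end{document}
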